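# Raskin's coherence theorem by an explicit inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raskin identified the coherent complexes on an adically complete affine derived scheme with certain ind-coherent sheaves on its formal completion. We give a short proof by writing down the inverse functor. It sends $F$ to the limit of the Koszul tower $K_n\otimes F$, taken in the ordinary derived category of modules.

## 1. Introduction

Schemes are derived, and categories of complexes are stable $\infty$-categories. Limits and tensor products of complexes are derived. Let $k$ be a field of characteristic zero.

**Theorem A** (Raskin [R, Theorem 2.1]). *Let $X=\operatorname{Spec}A$ be an affine Noetherian scheme over $k$, and let $i\colon Y\to X$ be a quasi-smooth closed embedding. Assume that $Y$ is almost of finite type over $k$ and that $X$ is $Y$-adically complete. Then $!$-restriction to the formal completion is an equivalence*
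$$\operatorname{Coh}(X)\ \xrightarrow{\ \sim\ }\ \{F\in\operatorname{IndCoh}(X_Y^\wedge): i^!F\in\operatorname{Coh}(Y)\}.$$
*If $\operatorname{IndCoh}_{ren}(X_Y^\wedge)$ denotes the ind-completion of the right side, there is a unique equivalence $\operatorname{IndCoh}(X)\simeq\operatorname{IndCoh}_{ren}(X_Y^\wedge)$ compatible with the functors to $\operatorname{IndCoh}(X_Y^\wedge)$.*

Here $i$ also denotes the map $Y\to X_Y^\wedge$. As in [R], the cohomology of $A$ may be unbounded.

### Previous work

Raskin's is the only proof of the full statement that I know. It lifts $F$ to a complete object of $\operatorname{IndCoh}(X)$, and uses the t-structure there to prove that the lift is bounded below. It then passes to $\operatorname{QCoh}(X)$ and controls the restrictions to thickenings of $Y$, using the Gorenstein property and square-zero dévissage. Finally it applies Lurie's derived Grothendieck existence theorem [L2, Theorem 5.3.2].

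Related finiteness criteria were proved by Porta–Shaul–Yekutieli [PSY, Theorem 0.4] and Sather-Wagstaff–Wicklein [SW, Theorem 1.3]. They concern ordinary rings and complexes already assumed to be bounded. Analogues for perfect complexes and dualizable objects are due to Balmer–Sanders [BS] and Maillard–Šťovíček [MS], following Benson–Iyengar–Krause–Pevtsova.

These methods suggest replacing the existence theorem by a derived Nakayama lemma. That substitution still leaves the torsion–complete equivalence in $\operatorname{IndCoh}(X)$, the boundedness argument, and the comparison with $\operatorname{QCoh}(X)$.

### What is new

Our proof removes those three steps as well. The terms of the Koszul tower of $F$ are coherent complexes supported on $Y$, so its limit can be taken in two categories. In $\operatorname{IndCoh}(X_Y^\wedge)$ the limit is $F$. In $D(A)$ it is the coherent complex we want. This gives full faithfulness and essential surjectivity at once.

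The proof uses no existence theorem, open complement, t-structure on ind-coherent sheaves, or Gorenstein duality. Its core, Theorem B, needs neither a ground field nor a finite type hypothesis.

Beyond the basic formalism of derived categories and of $\operatorname{IndCoh}$, the proof of Theorem A quotes two facts. Both are also used in [R], and neither concerns coherence.

* **(Q1)** Zariski locally on the target, a quasi-smooth closed embedding is the derived zero locus of finitely many functions [KR, Proposition 2.3.8].
* **(Q2)** The formal completion of an affine scheme along $V(f_1,\dots,f_r)$ is the colimit, in prestacks, of the derived zero loci of $f_1^n,\dots,f_r^n$ [GR, §6.7].

The two lemmas in §2 are known in substance, and we prove them in full. The Koszul description of completion goes back to [GM] and [DG]. Condition $(*)$ below is the contramodule condition of [P], and Lemma 2 is a form of derived Nakayama (compare [PSY] and [St]).

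## 2. Complete complexes

Let $A$ be a commutative DG ring in degrees $\le0$. Assume that $R=H^0A$ is Noetherian and that each $H^pA$ is finitely generated over $R$. A complex $M\in D(A)$ is *coherent* if $\bigoplus_pH^pM$ is finitely generated over $R$. We write $\otimes$ for $\otimes_A$, and $M/f$ for the cone of $f\colon M\to M$.

Fix $f_1,\dots,f_r\in A^0$, generating an ideal $I\subset R$. The Koszul algebras
$$K_n=A[e_1,\dots,e_r],\qquad \deg e_j=-1,\quad de_j=f_j^n,$$
form a tower under the maps $K_{n+1}\to K_n$, $e_j\mapsto f_je_j$. Put $K=K_1$. As a module, $K_n=A/f_1^n\otimes\dots\otimes A/f_r^n$. So $K_n$ is perfect, and it is a finite iterated extension of copies of $K$.

Call $M$ *complete* if $M\to\lim_nK_n\otimes M$ is an isomorphism. Consider the following condition on an $R$-module $H$.

> $(*)$ For each $f\in\{f_1,\dots,f_r\}$ and each sequence $y_0,y_1,\dots$ in $H$, the system $x_n=y_n+fx_{n+1}$ $(n\ge0)$ has exactly one solution in $H$.

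This says that $1-f\cdot\mathrm{shift}$ is bijective on $H^{\mathbb N}$. It holds if a power of $I$ kills $H$, because $f\cdot\mathrm{shift}$ is then nilpotent.

**Lemma 1.** *A complex is complete if and only if all its cohomology modules satisfy $(*)$. Complete complexes are closed under limits and cones.*

*Proof.* Let $L_fM=\lim(\cdots\xrightarrow{f}M\xrightarrow{f}M)$. This is the fibre of $1-f\cdot\mathrm{shift}$ on $M^{\mathbb N}$. So the condition on cohomology says that $L_{f_j}M=0$ for all $j$, and this is preserved by limits and cones.

The condition holds for $K_n\otimes M$, whose cohomology is killed by every $f_j^n$. Hence it holds for every complete $M$.

Conversely, $L_fM$ is also the fibre of $M\to\lim_nM/f^n$. If all $L_{f_j}M$ vanish, we take the limit one variable at a time:
$$\lim_nK_n\otimes M\simeq\lim_{n_1}\cdots\lim_{n_r}\ A/f_1^{n_1}\otimes\dots\otimes A/f_r^{n_r}\otimes M\simeq M.\qquad\square$$

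**Lemma 2.** *Suppose that $A$ is complete. Then $M\in D(A)$ is coherent if and only if $M$ is complete and $K\otimes M$ is coherent.*

*Proof.* By Lemma 1, finite free $R$-modules satisfy $(*)$. Since $H\mapsto H^{\mathbb N}$ is exact, so do cokernels of maps between them, that is, all finitely generated modules. This gives "only if".

For "if", we remove the $f_j$ one at a time. Since cones preserve completeness, it suffices to show that a complete $M$ is coherent when $M/f$ is coherent for some $f=f_j$.

Let $H=H^pM$. The module $H/fH$ embeds in $H^p(M/f)$. So $H=N+fH$ for a finitely generated submodule $N$, and we may take $N=0$ for all but finitely many $p$. Given $x_0\in H$, write successively
$$x_n=y_n+fx_{n+1},\qquad y_n\in N,\quad x_{n+1}\in H.$$
For these $y_n$, the system has a solution in $N$ and only one solution in $H$. Hence $x_0\in N$, and $H=N$. $\square$

## 3. The inverse functor

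Let $\mathcal C\subset\operatorname{Coh}(A)$ consist of the complexes whose cohomology is killed by a power of $I$. Put $\mathcal T=\operatorname{Ind}(\mathcal C)$, viewed as the category of exact $A$-linear functors $\mathcal C^{op}\to D(A)$. Limits in $\mathcal T$, and tensor products with $A$-modules, are computed objectwise.

The restricted Yoneda functor
$$h\colon D(A)\to\mathcal T,\qquad hM=\operatorname{RHom}_A(-,M)|_{\mathcal C},$$
commutes with limits and with tensoring by perfect complexes. It identifies $\mathcal C$ with the full subcategory of compact objects of $\mathcal T$.

Each $G\in\mathcal C$ is a finite extension of shifts of its cohomology modules, so a power of $I$ kills $\mathrm{id}_G$. That power kills the cohomology of $F(G)$ for every $F\in\mathcal T$. By Lemma 1, $F(G)$ is complete. Thus
$$F\ \xrightarrow{\ \sim\ }\ \lim_nK_n\otimes F\qquad\text{for every }F\in\mathcal T.\tag{1}$$

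**Theorem B.** *Suppose that $A$ is complete. Then $h$ restricts to an equivalence*
$$\operatorname{Coh}(A)\ \xrightarrow{\ \sim\ }\ \mathcal E:=\{F\in\mathcal T: K\otimes F\text{ is compact}\}.$$

*Proof.* For $F\in\mathcal E$, each $K_n\otimes F$ is a finite extension of copies of $K\otimes F$, and so is compact. The tower $(K_n\otimes F)_n$ is therefore the image under $h$ of a tower $(G_n)_n$ in $\mathcal C$, functorial in $F$. Define
$$\Phi F=\lim_nG_n\in D(A).$$

If $M$ is coherent, then $K_n\otimes hM\simeq h(K_n\otimes M)$ and $K_n\otimes M\in\mathcal C$. So $hM\in\mathcal E$. Lemma 2 and (1) give natural isomorphisms
$$\Phi hM\simeq\lim_nK_n\otimes M\simeq M,\qquad\qquad h\Phi F\simeq\lim_nK_n\otimes F\simeq F.$$

It remains to see that $\Phi F$ is coherent. It is complete, being a limit of complete complexes. Since $K\otimes-$ commutes with $h$ and with limits,
$$K\otimes\Phi F\simeq\Phi(K\otimes F)\simeq\Phi hG_1\simeq G_1.$$
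This is coherent, so Lemma 2 applies. $\square$

## 4. Proof of Theorem A

Write $Y=\operatorname{Spec}B$ and take $I=\ker(R\to H^0B)$. We use the following standard dictionary. Raskin quotes its description of $\operatorname{IndCoh}(X_Y^\wedge)$ from [GR, §7]. Since $X$ need not be of finite type, we verify it in the appendix.

> **(D)** The ring $A$ is complete, and $\operatorname{IndCoh}(X_Y^\wedge)=\mathcal T$. The $!$-pullbacks $\operatorname{IndCoh}(X)\to\mathcal T\to\operatorname{IndCoh}(Y)$ are restriction of functors along $\operatorname{Coh}(B)\xrightarrow{i_*}\mathcal C\subset\operatorname{Coh}(A)$.

In particular, the functor in Theorem A is $h$. We must match the two descriptions of its image.

**Lemma 3.** *For $F\in\mathcal T$, the object $i^!F$ is coherent if and only if $F\in\mathcal E$.*

*Proof.* By (Q1), $B$ is locally a Koszul algebra on elements of $I$. Hence it is a perfect $A$-module, with dual $B^\vee$. For coherent $M$, adjunction shows that $i^!hM$ is represented by the coherent $B$-module $\operatorname{RHom}_A(B,M)=B^\vee\otimes M$. With Theorem B, this proves "if".

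Extend $i_*$ to ind-completions. The same formula gives a natural isomorphism $i_*i^!F\simeq B^\vee\otimes F$ for compact $F$. It extends to all $F$, because both sides preserve colimits.

Now suppose that $i^!F$ is coherent. Then $B^\vee\otimes F$ is compact, and so is $K\otimes B^\vee\otimes F$. It suffices to show that $K$ is a retract of $K\otimes B^\vee$. Evaluation at $1$ is a $K$-linear map
$$\mathrm{ev}\colon K\otimes B^\vee=\operatorname{RHom}_A(B,K)\to K.$$
The local equations of $Y$ vanish in $H^0K=R/I$. So locally there is an $A$-algebra map $B\to K$, and $\mathrm{ev}$ sends it to $1$. Thus the map of $R$-modules $H^0(\mathrm{ev})$ is locally surjective, hence surjective. A preimage of $1$ defines a $K$-linear section of $\mathrm{ev}$. $\square$

Theorem B and Lemma 3 give the first equivalence of Theorem A. Its ind-extension is the second.

For uniqueness, any compatible equivalence $\operatorname{IndCoh}(X)\to\operatorname{Ind}(\mathcal E)$ preserves colimits and compact objects. So it is the ind-extension of a lift of $h|_{\operatorname{Coh}(X)}$ through the full subcategory $\mathcal E\subset\mathcal T$. Such a lift is unique up to contractible choice. This proves Theorem A. $\blacksquare$

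**Remark.** Perfection of $B$ alone would not suffice. Take $A=k[u]$ with $\deg u=-2$, and $B=k$, so that $I=0$. Then $i^!hA=k[-3]$ is coherent. For coherent $M$, however, $i^!hM=\operatorname{fib}(u\colon M\to M[-2])$ has Euler characteristic zero. So $hA$ does not come from $\operatorname{Coh}(A)$.

## 5. Raskin's other two statements

In [R], Theorem A is deduced from the following criterion. Here the criterion is a formal consequence.

**Corollary 4** ([R, Proposition 2.3]). *In the setting of Theorem A, an object $E\in\operatorname{IndCoh}(X)$ is coherent if and only if it is right orthogonal to $\operatorname{IndCoh}(X\setminus Y)$ and $i^!E$ is coherent.*

*Proof.* Let $\rho\colon\operatorname{IndCoh}(X)\to\mathcal T$ be restriction. It preserves colimits. By the localization sequence [G, §4.1], its kernel is the subcategory $\mathcal N=\operatorname{IndCoh}(X\setminus Y)$.

Let $M$ be coherent. The map
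$$\operatorname{RHom}(E,M)\to\operatorname{RHom}(\rho E,\rho M)\tag{2}$$
is an isomorphism for coherent $E$ by Theorem A, and hence for all $E$ by passage to colimits. So $M\in\mathcal N^\perp$. Also $i^!M$ is coherent by Theorem A.

Conversely, let $E\in\mathcal N^\perp$ have $i^!E$ coherent. Theorem A gives an isomorphism $\rho E\simeq\rho M$ with $M$ coherent. By (2), it comes from a map $E\to M$. The cone of that map lies in $\mathcal N\cap\mathcal N^\perp=0$. $\square$

Now let $Z$ be quasi-smooth over $k$, and let $z$ be a closed point with residue field $\kappa$. Let $\widehat Z$ be the adic completion at $z$, and let $\mathfrak g=T_{Z,z}[-1]$ be the tangent DG Lie algebra.

As in [R], we use Lurie's equivalence $\operatorname{IndCoh}(Z_z^\wedge)\simeq\mathfrak g\text{-mod}$, which takes $i_z^!$ to the forgetful functor [L1, §2.4]. The choice of $Y$ and the syzygy argument below are Raskin's.

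**Corollary 5** ([R, Theorems 1.1 and 3.2]). *The category $\operatorname{Coh}(\widehat Z)$ is canonically equivalent to the category of $\mathfrak g$-modules whose cohomology is finitely generated over $U(H^*\mathfrak g)=H^*(U\mathfrak g)$. Hence their ind-completions are equivalent too.*

*Proof.* We have $\widehat Z=\operatorname{Spec}A$, where $A$ is a Koszul algebra over $\kappa[[x_1,\dots,x_r]]$ on $c$ elements of the maximal ideal. Take $f_j=x_j$. Then $\mathcal T=\operatorname{IndCoh}(Z_z^\wedge)$, and $K$ is equivalent to the exterior algebra over $\kappa$ on $c$ generators of degree $-1$. Consider the algebra map
$$S=\operatorname{RHom}_K(\kappa,\kappa)\longrightarrow U=\operatorname{RHom}_A(\kappa,\kappa).$$
The ring $H^*S$ is polynomial on $c$ generators of degree $2$. Since $\kappa$ generates $\operatorname{Coh}(K)$, Theorem A for $Y=\operatorname{Spec}K$ identifies $\operatorname{Coh}(\widehat Z)$ with the objects $F\in\mathcal T$ for which $F(\kappa)$ is a perfect right $S$-module.

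An $S$-module is perfect exactly when its cohomology is finitely generated over $H^*S$. Necessity holds because $H^*S$ is Noetherian. For sufficiency, map a finite sum of shifts of $S$ to the module, surjectively on cohomology. Pass to the fibre and repeat. By Hilbert's syzygy theorem we reach a module with finite free cohomology, and such a module is a finite sum of shifts of $S$.

Taking $F=h\kappa$ shows that $H^*U$ is finitely generated over $H^*S$. So for any $F$, the module $H^*F(\kappa)$ is finitely generated over $H^*S$ if and only if it is finitely generated over $H^*U$.

Finally, Lurie's equivalence sends $h\kappa$ to the free module $U\mathfrak g$, since these corepresent $i_z^!$ and the forgetful functor. It therefore identifies the right $U$-module $F(\kappa)$ with the $U\mathfrak g$-module corresponding to $F$. $\square$

## Appendix. Verification of (D)

By (Q2), $X_Y^\wedge=\operatorname{colim}_n\operatorname{Spec}K_n$.

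**Completeness.** In [R], $Y$-adic completeness means that $X_Y^\wedge\to X$ is universal among maps to schemes. Testing on affine schemes gives $A\simeq\tau^{\le0}\lim_nK_n$. The limit is already connective, because the maps $H^0K_{n+1}\to H^0K_n$ are surjective. So $A$ is complete.

**Ind-coherent sheaves.** Each $K_n$ is Noetherian, and $H^0K_n$ is a nilpotent thickening of $R/I$. Hence $\operatorname{Spec}K_n$ is almost of finite type over $k$.

For a closed embedding, $!$-pullback is right adjoint to pushforward. On ind-objects, viewed as functors, it is therefore restriction along the pushforward of coherent complexes. By construction, $\operatorname{IndCoh}$ takes colimits of prestacks locally almost of finite type to limits [G]. Thus
$$\operatorname{IndCoh}(X_Y^\wedge)=\lim_n\operatorname{Ind}(\operatorname{Coh}K_n)=\operatorname{Ind}\big(\operatorname{colim}_n\operatorname{Coh}K_n\big),$$
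and the $!$-pullbacks in (D) are restrictions. It remains to show that restriction of scalars $\operatorname{colim}_n\operatorname{Coh}K_n\to\mathcal C$ is an equivalence.

Let $M,N$ be coherent DG $K_m$-modules, and let $n\ge m$. The map
$$\operatorname{RHom}_{K_n}(M,N)\to\operatorname{RHom}_A(M,N)=\operatorname{RHom}_{K_n}(K_n\otimes M,N)$$
is induced by the surjective action map $K_n\otimes M\to M$. Let $W_n$ be the kernel of the latter. We have
$$K_n\otimes K_m=K_m[\epsilon_1,\dots,\epsilon_r],\qquad \epsilon_j=e_j\otimes1-1\otimes f_j^{\,n-m}e_j,\qquad d\epsilon_j=0,$$
and the transition maps send $\epsilon_j$ to $f_j\epsilon_j$.

The powers of the ideal $(\epsilon_1,\dots,\epsilon_r)$ give an $r$-step filtration of $W_n$ by DG $K_n$-modules. The associated graded is the sum of the modules $M[\,|J|\,]$ over nonempty subsets $J\subset\{1,\dots,r\}$. On the summand indexed by $J$, the transition map is multiplication by $\prod_{j\in J}f_j$.

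Each $f_j^m$ is $K_m$-linearly null-homotopic on $M$. So the $m$-fold transition maps vanish on the graded pieces, and $\operatorname{colim}_n\operatorname{RHom}_{K_n}(W_n,N)=0$. This proves full faithfulness.

The image is consequently closed under shifts and extensions. It contains every finitely generated $R$-module killed by a power of $I$, since such a module is an $H^0K_n$-module for large $n$. So the image is all of $\mathcal C$. $\square$

## References

[BS] P. Balmer and B. Sanders, *Perfect complexes and completion*, arXiv:2411.14761.

[DG] W. G. Dwyer and J. P. C. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002), 199–220.

[G] D. Gaitsgory, *Ind-coherent sheaves*, arXiv:1105.4857.

[GR] D. Gaitsgory and N. Rozenblyum, *DG indschemes*, arXiv:1108.1738.

[GM] J. P. C. Greenlees and J. P. May, *Derived functors of $I$-adic completion and local homology*, J. Algebra 149 (1992), 438–453.

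[KR] A. A. Khan and D. Rydh, *Virtual Cartier divisors and blow-ups*, arXiv:1802.05702.

[L1] J. Lurie, *Derived algebraic geometry X: Formal moduli problems*, 2011.

[L2] J. Lurie, *Derived algebraic geometry XII: Proper morphisms, completions, and the Grothendieck existence theorem*, 2011.

[MS] J. Maillard and J. Šťovíček, *Torsion and complete dualizable objects in tensor-triangulated categories over a Noetherian ring*, arXiv:2512.04818.

[P] L. Positselski, *Contraadjusted modules, contramodules, and reduced cotorsion modules*, Mosc. Math. J. 17 (2017), 385–455.

[PSY] M. Porta, L. Shaul and A. Yekutieli, *Cohomologically cofinite complexes*, arXiv:1208.4064.

[R] S. Raskin, *Coherent sheaves on formal complete intersections via DG Lie algebras*, arXiv:1202.5182.

[SW] S. Sather-Wagstaff and R. Wicklein, *Support and adic finiteness for complexes*, arXiv:1401.6925.

[St] The Stacks Project, *Derived completion*, Tag 091N.
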